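\documentclass[12pt]{iopart}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}
\title{Strong field double ionization: When is it complete?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beyond the ``knee'', the double ionization probability of the classical soft Coulomb helium atom rises until it saturates. The saturation intensity has so far been estimated from one-electron models. We determine it for the full two-electron dynamics in a linearly polarized pulse, counting a trajectory as doubly ionized once both electrons are far from the nucleus together. At low frequency $\omega$, we prove that the probability is exactly one above, and smaller than one below, the amplitude $E_*[1+\mu_*(3\omega/4)^{4/3}+o(\omega^{4/3})]$. Here $E_*$ is the static threshold and $\mu_*\in[5/4,3/2]$ is given by a variational formula. The law is the same in one, two and three dimensions. At 780~nm, every trajectory is doubly ionized above $2.40\times10^{16}$~W\,cm$^{-2}$, and a bound periodic orbit exists up to at least $2.15\times10^{16}$~W\,cm$^{-2}$.
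\end{abstract}
\maketitle

\section{Introduction}

A strong laser pulse can remove the two electrons of helium one after the other or through a correlated process. The second route produces the ``knee'' in the double ionization yield~\cite{fitt,walk} and is attributed to recollision~\cite{cork,scha}. Classical trajectories reproduce the knee~\cite{ho}, as well as the sequential rise which follows it.

Mauger, Chandre and Uzer~\cite{mcu09} predicted two points on this curve: the maximum of nonsequential double ionization, and the intensity $I^{(t)}$ at which double ionization becomes complete. For $I^{(t)}$ they kept only the inner electron. Its potential well disappears in a static field at $2.09\times10^{16}$~W\,cm$^{-2}$, and its central periodic orbit, followed numerically at 780~nm, is lost at $1.86\times10^{16}$~W\,cm$^{-2}$. They concluded that $I^{(t)}$ hardly depends on the frequency $\omega$. The sequential yield was later modeled with numerically computed tori of the same one-electron Hamiltonian~\cite{mcu10}. For circular polarization, Dubois, Chandre and Uzer~\cite{dubo} found a negative correction of order $\omega^2$ to the static value. Their one-electron calculation uses the rotating frame, which has no counterpart in linear polarization. None of these arguments decides whether the probability equals one, since the other electron may stay in the core or return to it.

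In this article, we obtain the saturation threshold without reducing the two-electron Hamiltonian. Its frequency correction is positive and of order $\omega^{4/3}$, and we prove upper and lower bounds with the same coefficient. The upper bound rests on a simple observation: the electron which is ahead in the direction of the laser force is always pushed further out by the other one. The lower bound comes from trajectories which start at the ground state energy and survive the whole pulse.

Several of our tools are borrowed. Equations of the type $u''=u^2+\mu-s^2$, and the scaling which produces them, are known from forced water waves and slow-fast systems~\cite{ocke,byat,hast,sche}. We also use test functions~\cite{miti}, lower and upper solutions~\cite{deco}, shooting arguments in the spirit of Ref.~\cite{hast}, and an invariant subspace of symmetric motion as in Ref.~\cite{sach}.

Section~\ref{sec:model} describes the model and states the result. In Sec.~\ref{sec:crest} we study the motion near a crest of the field. Sections~\ref{sec:above} and~\ref{sec:below} treat amplitudes above and below the threshold, and Sec.~\ref{sec:780} gives explicit bounds at 780~nm.

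\section{Classical model and saturation threshold}
\label{sec:model}

\subsection{Hamiltonian and laser pulse}

In atomic units, the model of Ref.~\cite{mcu09} is
\begin{equation}
{\mathcal H}=\frac{p_x^2+p_y^2}{2}+V(x)+V(y)+\frac{1}{\sqrt{(x-y)^2+1}}-(x+y)F(t),
\label{H}
\end{equation}
with $V(y)=-2/\sqrt{y^2+1}$ and $F(t)=E_0f(t)\sin\omega t$. We have oriented the axis so that $F$ is the laser force. Let $T=\pi/\omega$. The envelope $f$ rises linearly from zero on $[0,4T]$, equals one on the plateau $[4T,12T]$, and falls linearly to zero on $[12T,16T]$. The intensity in W\,cm$^{-2}$ is related to $E_0$ by $E_0=5.329\times10^{-9}\sqrt I$. In two or three dimensions, $x$ and $y$ are vectors and the last term involves their components along the polarization.

The binding force $g(y)=V'(y)=2y/(1+y^2)^{3/2}$ satisfies $|g'|\le2$. It reaches its maximum $E_*=4/(3\sqrt3)=0.7698\ldots$ at $y_*=1/\sqrt2$, where
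$$
g(y_*+z)=E_*-bz^2+O(z^3),\qquad b=4E_*/3 .
$$
We have $g'(y)=2(y_*-y)h(y)$ with $h(y)=2(y_*+y)/(1+y^2)^{5/2}$. Since $h\ge1$ on $[0,y_*]$ and $h\le b$ beyond $y_*$,
\begin{equation}
\fl E_*-g(y_*+z)\ge z^2\quad(-y_*\le z\le0),\qquad
E_*-g(y_*+z)\le bz^2\quad(z\ge0).
\label{quad}
\end{equation}

\subsection{Initial conditions and ionization criterion}

The initial conditions are microcanonical on the ground state surface ${\mathcal H}=-2.24$. We call a trajectory doubly ionized if, at some time during the pulse, both electrons are further than $R$ from the nucleus. The probability of this event is $P$. At 780~nm ($\omega=0.0584$) we take $R=30$, the distance used in Ref.~\cite{mcu09}. When $\omega$ varies, we scale $R$ like the quiver radius: $R=r/\omega^2$ with a fixed $r\in(0,1/3]$. The preceding values correspond to $r\approx0.1$.

\subsection{Saturation threshold}

We define
\begin{equation}
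\fl \mu_*=\sup_u\,\min_{s\in\mathbb R}\,\left[u''(s)-u(s)^2+s^2\right],\qquad
E_\mu=E_*\left[1+\mu\left(\frac{3\omega}{4}\right)^{4/3}\right],
\label{mu}
\end{equation}
where $u$ runs over smooth functions with compact support.

\medskip\noindent
{\bf Theorem.} {\it One has $5/4\le\mu_*\le3/2$, and the following statements hold in one, two and three dimensions.

(i) Let $\mu>\mu_*$. For all sufficiently small $\omega$ and all $E_0\ge E_\mu$, every trajectory is doubly ionized during the plateau. In particular, $P=1$.

(ii) Let $0<\mu<\mu_*$. For all sufficiently small $\omega$ and all $0\le E_0\le E_\mu$, there is a trajectory which starts and ends on the ground state surface, and on which both electrons always stay closer than $R$ to the nucleus. Moreover, $P<1$.

(iii) Let $\omega=0.0584$ and $R=30$. For $E_0\ge0.825$, every trajectory is doubly ionized during the plateau. For $0\le E_0\le0.7815$, the Hamiltonian with $f=1$ has an orbit of period $2\pi/\omega$ on which both electrons stay within $20$~a.u.\ of the nucleus.}

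\section{Classical mechanisms of escape and survival}

\subsection{Motion near a crest of the field}
\label{sec:crest}

Place the origin of time at a crest of the plateau and orient the axis so that $F=E_0\cos\omega t$. We rescale according to
\begin{equation}
t=\tau s,\qquad y=y_*+\frac{u(s)}{b\tau^2},\qquad \tau^6=\frac{2}{bE_*\omega^2}.
\label{scale}
\end{equation}
Since $bE_*=64/81$, we have $E_\mu=E_*+\mu/(b\tau^4)$. For $E_0=E_\mu$ and bounded $u$ and $s$,
\begin{equation}
b\tau^4\left[\ddot y+g(y)-F\right]=u''-u^2+s^2-\mu+o(1).
\label{inner}
\end{equation}
We need to know that compact support is not a real restriction in Eq.~(\ref{mu}).

\medskip\noindent
{\bf Lemma 1.} {\it Suppose that for every $S$ some continuous $u$ satisfies $u''\ge u^2+\mu-s^2$ on $(-S,S)$, in the sense of distributions. Then $\mu\le\mu_*$.}

\medskip\noindent
{\it Proof.} As $\mu_*\ge0$, we may assume $\mu>0$. Fix a small $\epsilon>0$. Let $\rho=\psi^4$ be an even probability density, with $\psi$ smooth and supported in $[-\epsilon,\epsilon]$. Set $v=\rho*u$ and $q=(\rho*u^2)^{1/2}$. Then
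$$
v''\ge q^2+\mu-\epsilon^2-s^2 .
$$
Because $|\rho'|+|\rho''|\le C\sqrt\rho$, the Cauchy--Schwarz inequality gives $|v|\le q$ and $|v'|+|v''|\le Cq$. Hence $q\le C+|s|$, with constants independent of $S$.

Take $\chi(s)=(1-\epsilon)\chi_0(s/S)$, where $0\le\chi_0\le1$ is smooth, equals one on $[-1/4,1/4]$ and vanishes outside $[-1/2,1/2]$. The function $U=\chi v$ satisfies
$$
U''-U^2+s^2\ge\chi(\mu-\epsilon^2)+\epsilon s^2+2\chi'v'+\chi''v .
$$
The last two terms vanish for $|s|\le S/4$ and are bounded uniformly in $S$. Taking $S$ large gives $\mu_*\ge(1-\epsilon)(\mu-\epsilon^2)$, and we let $\epsilon\to0$. \hfill$\square$

\medskip
To bound $\mu_*$ from below, take $u=1/w-11w/4$ with $w=(s^2+2)^{-1/2}$. Then
$$
u''-u^2+s^2=\frac72-\frac{121}{16}w^2-\frac72w^3+\frac{33}{2}w^5 .
$$
The only positive critical point of this polynomial is a minimum at $w\approx0.642$, with value $1.256\ldots$ By Lemma~1, $\mu_*\ge5/4$. For the upper bound, we average over a standard Gaussian in $s$ and integrate by parts:
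$$
\langle u''-u^2+s^2\rangle=\langle(s^2-1)u-u^2\rangle+1\le\frac14\langle(s^2-1)^2\rangle+1=\frac32 .
$$

\subsection{Complete double ionization above the threshold}
\label{sec:above}

We argue by contradiction and consider a trajectory which is not doubly ionized during the plateau.

\paragraph{The leading electron--}
With the origin and orientation adapted to a crest as above, let $m$ be the larger of the two electron coordinates along the polarization. By assumption, $m\ge-R$. The repulsion on the leading electron has a nonnegative component along the axis, and $\dot m$ can only jump upward when the lead changes. Therefore, in any dimension,
\begin{equation}
\ddot m\ge F-g_+(m),\qquad g_+=\max(g,0),
\label{lead}
\end{equation}
in the sense of distributions. If $K$ bounds the impulse $\int_{t_0}^tg_+(m)\,dt$, integration gives
\begin{eqnarray}
m(t)&\ge& m(t_0)+[\dot m(t_0)-K](t-t_0)\nonumber\\
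&&+\frac{E_0}{\omega^2}\left[\cos\omega t_0-\cos\omega t-\omega(t-t_0)\sin\omega t_0\right].
\label{free}
\end{eqnarray}
Let $W(m)=\int_m^\infty g_+$, so that $W\le2$ and $W=-V$ for $m\ge0$. The quantity $\dot m^2/2-W(m)$ does not decrease while $F\ge0$ and $\dot m\ge0$. Thus, once the {\it escape condition} $\dot m\ge\sqrt{2W(m)}$ holds at a position $m_0$, it persists as long as $F\ge0$. During that time the further impulse is at most
\begin{equation}
\int_{m_0}^\infty\frac{g_+(m)\,dm}{\sqrt{2W(m)}}=\sqrt{2W(m_0)}\le2 .
\label{imp}
\end{equation}

\paragraph{Successive crests--}
Fix $t_a\in(0,T/2]$. We call a crest {\it outgoing} if $m>R$ on $[t_a,t_a+T]$, and {\it incoming} if $m>R$ on $[-t_a-T,-t_a]$. To reach a contradiction, it is enough to show that each of three consecutive crests in the middle of the plateau is of one of these types.

Indeed, after reversing time if necessary, the second of them is outgoing. The next crest has the opposite orientation. If it is outgoing, an electron lies below $-R$ at time $t_a+T$. If it is incoming, an electron lies below $-R$ at time $t_a$. At both times the other electron lies above $R$, so the trajectory is doubly ionized.

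\paragraph{Escape at each crest--}
Let $E_0\ge E_\mu$ with $\mu>\mu_*$. Choose $\epsilon>0$ with $(1-\epsilon)\mu>\mu_*$. Then choose $\zeta\in(0,y_*)$ such that $E_*-g(y_*+z)\ge(1-\epsilon)bz^2$ for $|z|\le\zeta$. While $|m-y_*|\le\zeta$ and $|t|\le T/2$, Eq.~(\ref{lead}) shows that, for small $\omega$, the function $u=(1-\epsilon)b\tau^2(m-y_*)$ satisfies
$$
u''\ge u^2+(1-\epsilon)\left(\mu-\frac{E_\mu}{E_*}s^2\right)\ge u^2+(1-\epsilon)\mu-s^2 .
$$
By Lemma~1 there is an $S$, independent of $\omega$, $E_0$ and the trajectory, such that $|m(t_0)-y_*|>\zeta$ at some time $|t_0|<S\tau$. Note that $\omega t_0\to0$.

Suppose that $\dot m(t_0)\ge0$. For bounded $t-t_0$ we have $F\ge E_*-o(1)$. The right-hand side of Eq.~(\ref{lead}) then exceeds a positive constant for $|m-y_*|\ge\zeta/2$, and exceeds $-o(1)$ in the remaining zone. If $m$ has to cross this zone, it enters with a speed bounded away from zero and loses only $o(1)$ of kinetic energy there. Hence $\dot m$ reaches $2$ within a bounded time.

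By Eq.~(\ref{imp}), $K=O(1)$ up to time $T/2$. This remains true up to $3T/2$ as long as $m\ge R$, because $g(R)T\to0$. Equation~(\ref{free}) now gives, on $[T/2,3T/2]$,
$$
\omega^2m(t)\ge-r-o(1)+E_0[1-\cos\omega t-o(1)]\ge E_*-r-o(1)>r .
$$
So $m$ cannot return to $R$, and the crest is outgoing with $t_a=T/2$. If $\dot m(t_0)<0$, time reversal shows that it is incoming. This proves~(i).

\subsection{Survival below the threshold}
\label{sec:below}

The subspace where both electrons move together on the polarization axis is invariant. Its equation of motion is exactly
\begin{equation}
\ddot y=F(t)-g(y),
\label{red}
\end{equation}
and it meets the ground state surface along the closed curve ${\mathcal C}$ given by $\dot y^2/2+V(y)=-1.62$.

Consider any sequence $\omega\to0$ with $0\le E_0\le E_\mu$, where $\mu<\mu_*$. It suffices to construct the required trajectory along a subsequence, so we assume $E_0\to e\in[0,E_*]$. We call solutions {\it small up to time $t$} if $\omega^2|y|+\omega|\dot y|\to0$ uniformly on $[0,t]$.

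We look for a solution from ${\mathcal C}$ which is small up to $8T$ and satisfies $y(8T)=0$. Since $F$ is odd about $8T$, such a solution is odd about $8T$ too. It therefore stays closer than $R$ and ends on ${\mathcal C}$. Nearby trajectories of Hamiltonian~(\ref{H}) also stay closer than $R$, and they have positive microcanonical measure. Statement~(ii) then follows.

When working in the $k$th half-cycle $[(k-1)T,kT]$, we orient the axis so that $F\ge0$ there. We set $\Delta=\omega^{-3/4}$, so that $\omega\Delta\to0$ and $\omega\Delta^2\to\infty$. The letter $c$ denotes positive constants independent of $\omega$.

\subsubsection{Two preliminary estimates}

\noindent
{\bf Lemma 2.} {\it If a solution from ${\mathcal C}$ is small up to $(k-1)T$, and $y(t_1)\le1$ at some $t_1\in[(k-1)T,kT+\Delta]$, then it is small up to $t_1+\Delta$.}

\medskip\noindent
{\it Proof.} The functions $\theta\mapsto\omega^2y(\theta/\omega)$ have bounded second derivatives, so subsequences converge in $C^1$. A limit $Y$ has a Lipschitz derivative. Where $Y\ne0$, $Y''$ is the limiting laser force, and $Y''=0$ almost everywhere on $\{Y=0\}$. Thus $Y$ is convex in the $k$th half-cycle, which it enters with $Y=Y'=0$. It is therefore nonnegative and nondecreasing there, and vanishes up to $\lim\omega t_1$. \hfill$\square$

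\medskip
When $|F|<E_*$, let $\xi(t)\in(-y_*,y_*)$ be the bottom of the well, defined by $g(\xi)=F$.

\medskip\noindent
{\bf Lemma 3.} {\it On an interval of the pulse where $|F|\le E_*-c$, a solution which satisfies $|y-\xi|+|\dot y|=O(\omega)$ at one time does so throughout.}

\medskip\noindent
{\it Proof.} Let ${\mathcal E}=(\dot y-\dot\xi)^2/2+V(y)-V(\xi)-g(\xi)(y-\xi)$, which is uniformly positive definite near $(\xi,\dot\xi)$. We have
$$
\dot{\mathcal E}=\dot\xi\,[g(y)-g(\xi)-g'(\xi)(y-\xi)]-\ddot\xi\,(\dot y-\dot\xi).
$$
The corners of $f$ lie at zeros of the field, so $\dot\xi=O(\omega)$ is continuous and $\ddot\xi=O(\omega^2)$. Hence $|\dot{\mathcal E}|\le C\omega{\mathcal E}+C\omega^2\sqrt{\mathcal E}$, and Gronwall's inequality gives $\sqrt{\mathcal E}=O(\omega)$. \hfill$\square$

\subsubsection{Excursions}

\paragraph{A reference curve--}
We compare solutions with a curve $a(t)$ defined on $[0,8T+2\Delta]$. Let $a_k$ be the solution of Eq.~(\ref{red}) which is at rest at the origin at time $kT$. If $e<E_*$, we take $a=a_8$.

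If $e=E_*$, Lemma~3 shows that $a_4,\dots,a_8$ follow $\xi$ for $|t-kT|\le1/\omega$. So does $a_4$ on the whole ramp-up, where $|F|\le0.9E_0$, and we take $a=a_4$ there. Choose $u$ in Eq.~(\ref{mu}) with $\min(u''-u^2+s^2)>\mu$. On the middle half of each of the half-cycles $5,\dots,8$, we define $a$ by Eq.~(\ref{scale}). It satisfies
\begin{equation}
\ddot a+g(a)\ge F .
\label{sub}
\end{equation}
On a fixed symmetric $s$-interval containing the support of $u$, this follows from Eq.~(\ref{inner}). Further from the crest, it holds because $a=y_*$ and $F$ decreases. At the two ends of the middle half, where $F\to E_*/\sqrt2$, we continue $a$ as a solution of Eq.~(\ref{red}). It falls from $y_*$ and meets $a_k$ (or $a_{k-1}$ in backward time) within a bounded time, after which we let it follow that solution. These corners are convex, so Eq.~(\ref{sub}) is preserved.

In both cases $|a|\le1$, $a(8T)=0$, and $(a,\dot a)$ starts inside ${\mathcal C}$. Within $2\Delta$ of every $kT$, the curve $a$ is a solution and $a=\xi+O(\omega)$.

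A {\it $k$-excursion} is a maximal time interval on which $\eta=y-a$ is positive, in the orientation of the $k$th half-cycle. On $[(k-1)T-2\Delta,kT+2\Delta]$, Eq.~(\ref{sub}) gives $\ddot\eta\le2|\eta|$. By Gronwall's inequality, $\eta$ crosses zero with nonzero slope at any end of a $k$-excursion inside this window. Such ends therefore depend continuously on the initial condition.

\paragraph{Late returns--}
An electron which comes back after the field has reversed is thrown out on the other side.

\medskip\noindent
{\bf Lemma 4.} {\it Let $e>0$ and $1\le k\le7$. If a $k$-excursion contains $kT$ and ends at $kT+\Delta$, then the next excursion lasts beyond $(k+1)T+2\Delta$. If a $(k+1)$-excursion starts at $kT-\Delta$ and contains $kT$, then the solution is not small up to $kT$.}

\medskip\noindent
{\it Proof.} In the first case, consider $J=[kT+\Delta/2,kT+\Delta]$. There $a\to0$ and $g(a)\le-\gamma$ with $\gamma=c\,\omega\Delta$. Distinguishing $y\le0$ from $y>0$, we find
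$$
\ddot\eta=g(a)-g(y)\le-\min(\eta,\gamma).
$$
So $\eta$ is concave. By Sturm comparison, it can be smaller than $\gamma$ only within $\pi$ of the ends of $J$, and $\ddot\eta\le-\gamma$ elsewhere. Since $\eta$ is positive at the left end and zero at the right end, its final slope is at most $-c\gamma\Delta$, which tends to $-\infty$.

Thus $-y$ meets the escape condition while the laser force points outward. By Eq.~(\ref{imp}), the impulse of the nucleus is at most $2$ for the rest of the half-cycle. At time $(k+1)T$ the electron is moving outward at a distance at least $c/\omega^2$, and it cannot come back within $2\Delta$. In the second case, the same argument in backward time gives $|y((k-1)T)|\ge c/\omega^2$. \hfill$\square$

\subsubsection{Shooting through the pulse}

A {\it $k$-family} is an arc of ${\mathcal C}$ with the following properties. Its solutions are uniformly small up to $(k-1)T$. Each has a $k$-excursion whose end lies in $[kT-\Delta,kT+\Delta]$ and varies continuously along the arc. For one member (the early one) this end is $kT-\Delta$. For another (the late one) it is $kT+\Delta$, and the excursion contains $kT$. By Lemma~2, a $k$-family is uniformly small up to $kT$.

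\paragraph{From one half-cycle to the next--}
For $e>0$ and $k\le7$, a $k$-family contains a $(k+1)$-family. To see this, follow the end of the next excursion along the arc. By Lemma~4, it is at most $kT$ for the early member and lies beyond $(k+1)T+2\Delta$ for the late one. On some subarc it therefore sweeps exactly $[(k+1)T-\Delta,(k+1)T+\Delta]$.

An $8$-family has a member whose excursion ends at $8T$, so that $y(8T)=a(8T)=0$. This is the solution we want, and it remains to find a first family.

\paragraph{The first escape--}
Let $k$ be the first index for which, along a subsequence, some solution from ${\mathcal C}$ is not small up to $kT$. Suppose that $e<E_*$ and that there is no such $k\le8$. This covers $e=0$, since then $Y''=0$ in the proof of Lemma~2. The image of ${\mathcal C}$ at time $8T$ surrounds $(a,\dot a)=(0,0)$. It contains a point with $y=0$, and we are done.

If $e=E_*$, we claim that $k\le4$. Since $7E_*/8>2/3$, we have $F\ge2/3$ for $|t-7T/2|\le c/\omega$. Outside $[0.4,1.2]$ we have $g<0.65$. A solution which is beyond $1.2$ and moving outward within $o(1/\omega)$ of $7T/2$, in either direction of time, is therefore not small. Crossing $[0.4,1.2]$ costs at most $0.8(E_*-2/3)<0.083$ in kinetic energy, while moving from $0$ to $0.4$ provides more than $0.12$. At time $7T/2$, all small solutions must thus lie in the rectangle $0\le y\le1.2$, $|\dot y|\le0.41$, whose area is less than one. But ${\mathcal C}$ encloses the ellipse $\dot y^2/2+y^2\le0.38$, whose area exceeds $1.68$. By Liouville's theorem, some solution from ${\mathcal C}$ is not small up to $4T$.

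\paragraph{The first family--}
In all remaining cases, $e>0$ and $a$ is a solution following $\xi$ up to $kT+2\Delta$. Take a solution which is not small up to $kT$. By convexity, it has a limit $Y$ with $Y(k\pi)>0$. Choose $\theta>0$ so small that $Y>0$ on $[k\pi-2\theta,k\pi]$ and $\dot F\le-c\,\omega$ on $[kT-6\theta/\omega,kT]$. With $t_0=kT-2\theta/\omega$, this solution has a $k$-excursion containing $[t_0,kT+2\Delta]$.

Move along ${\mathcal C}$ to the first point at which $y(t_0)=a(t_0)$. It exists because the image of ${\mathcal C}$ surrounds $(a,\dot a)$. At this point a $k$-excursion either ends or starts at $t_0$. We show that in the second case it ends before $kT-\Delta$. In both cases, the end of the excursion containing $t_0$ has then swept $[kT-\Delta,kT+\Delta]$, which gives a $k$-family.

By Lemma~2, the solution at this point is small up to $t_0$. If $\dot y(t_0)\le0$, we set $t_1=t_0$. Then $\dot y(t_0)=O(\omega)$, and Lemma~3 keeps $y$ below $y_*$. Otherwise, let $t_1$ be the last turning point before $t_0$. Between the two, $\ddot y\ge F(t)-F(t_0)-O(\omega)$, so smallness implies $t_0-t_1=o(1/\omega)$. In either case, define $y_1>y_*$ by $g(y_1)=F(t_1)$.

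Suppose that the rise after $t_1$ reaches $y_1$ before $kT$. The laser force is larger before $t_1$ than after it. Comparing the work done, we see that the solution followed backward from $t_1$ passes each position at least as fast. It thus reaches $y_1$ at a time later than $kT-5\theta/\omega$. From there back to $kT-6\theta/\omega$ it keeps moving outward with $\ddot y\ge F(t)-F(t_1)$, which contradicts smallness.

So the first rise does not reach $y_1$. A later rise within the excursion would start from a point with $\dot y=0$ and $a<y\le\xi$, and Lemma~3 would keep it below $y_*$. Hence $y<y_1$ on the excursion up to time $kT$. For $kT-\theta/\omega\le t\le kT$ we have $g(a)\le g(y_1)-c$, and therefore $\ddot\eta=g(a)-g(y)\le-c\eta$. By Sturm comparison, the excursion ends by the time $kT-\theta/\omega+O(1)$. This completes the proof of~(ii).

\subsection{Explicit bounds at 780 nm}
\label{sec:780}

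We now take $\omega=0.0584$ and $R=30$, so that $T=53.79\ldots$, and we again measure time from a crest.

\paragraph{Complete double ionization--}
We use the argument of Sec.~\ref{sec:above} with $t_a=16$. By time reversal, it suffices to show that $m(0)\ge-30$ and $\dot m(0)\ge0$ imply $m>30$ on $[16,70]$. The lower bounds obtained below from Eq.~(\ref{free}) increase on $[16,T/2]$ and are concave on $[T/2,70]$, so only the two endpoints need checking. While $m\ge30$, the impulse on $[16,70]$ is at most $54\,g(30)<0.12$. We first take $E_0=0.825$.

Suppose that $m(0)<-2$. On $[0,10]$ we have $F\ge0.688$. So $m$ reaches $0$ before $t=9.34$ and crosses $[0,1]$ with speed at least $1.6$. It meets the escape condition at $m=1$, since $3\times0.688>2$. Hence
$$
K\le\frac{2-\sqrt2}{1.6}+\sqrt{2\sqrt2}+0.12<2.2 .
$$
Equation~(\ref{free}) with $t_0=0$ gives $m(16)>32$ and $m(70)>190$. These bounds remain valid for larger $E_0$.

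Suppose instead that $m(0)\ge-2$. Write $z=m-y_*$, $\delta=E_0-E_*$, $\beta=E_0\omega^2/2$ and $\nu=\pi/6$. On $[0,3]$ we have $\ddot z\ge\delta-\beta t^2>0$, so $m\ge-2$ and $\dot m(3)\ge3\delta-9\beta>0.152$. By Eq.~(\ref{quad}) and $\nu^2(2+y_*)<E_*$, we also have $E_*-g_+(m)+\nu^2z\ge-\nu^4/4$. Thus
$$
\ddot z+\nu^2z\ge\delta-\nu^4/4-\beta t^2 .
$$
Integrating against $\cos\nu t$ on $[0,3]$ yields
$$
\nu^2z(3)\ge\delta-\frac{\nu^4}{4}-\frac{\beta}{\nu^2}\left(\frac{\pi^2}{4}-2\right),
$$
so that $m(3)>0.831$.

From here on, $g$ is decreasing. If $m(t)\ge M\ge y_*$, $\dot m(t)\ge v>0$ and $F(t+1)>g(M)$, then $m(t+s)\ge M+vs$ for $0\le s\le1$, and Eq.~(\ref{lead}) gives
\begin{eqnarray*}
m(t+1)&\ge&M+v+[F(t+1)-g(M)]/2,\\
\dot m(t+1)&\ge&v+F(t+1)-[W(M)-W(M+v)]/v .
\end{eqnarray*}
Six applications of these inequalities, rounding down each time, give:
\begin{center}
\begin{tabular}{c|ccccccc}
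$t$&3&4&5&6&7&8&9\\ \hline
$M$&0.831&1.006&1.266&1.695&2.433&3.641&5.438\\
$v$&0.152&0.218&0.344&0.582&0.974&1.508&2.123
\end{tabular}
\end{center}
The speed keeps increasing on $[9,16]$, so from $t_0=9$ on we have $K\le W(5.438)/2.123+0.12<0.3$. Equation~(\ref{free}) then gives $m(16)>34$ and $m(70)>34$.

For $E_0>0.825$, the bounds at $t=3$ still hold. We subtract from $m$ the last term of Eq.~(\ref{free}), taken with $t_0=3$ and amplitude $E_0-0.825$. This term is nonnegative on $[3,70]$. As long as the difference exceeds $y_*$, it therefore satisfies Eq.~(\ref{lead}) with amplitude $0.825$, and the same estimates apply.

\paragraph{A bound periodic orbit--}
We use the following standard result~\cite{deco}. Let $\ell\le L$ be $C^1$, piecewise $C^2$ functions with $\ddot\ell+g(\ell)\ge F\ge\ddot L+g(L)$ on an interval, and $\ell\le0\le L$ at its ends. Then Eq.~(\ref{red}) has a solution between $\ell$ and $L$ which vanishes at both ends. It is obtained by monotone iteration, so it is even when the data are even.

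Let $0\le E_0\le0.7815$, and work on $[-T/2,T/2]$. The function $L=20-10(2t/T)^2$ is suitable, since $80/T^2>0.027>g(10)$. With $s=t/8$ and $\ell_1=y_*+0.19$, we take $\ell$ even and
$$
\ell(t)=\left\{
\begin{array}{ll}
y_*+0.19\,s^2(2-s^2),&0\le t\le8,\\
\ell_1,&8\le t\le T/2-\pi,\\
\ell_1\sin[(T/2-t)/2],&T/2-\pi\le t\le T/2 .
\end{array}\right.
$$
On the first piece, $\ddot\ell=0.011875-0.035625s^2$ and $F\le0.7815-0.083s^2$. Equation~(\ref{quad}) and $s^2(2-s^2)^2\le32/27$ give $g(\ell)\ge0.7698-0.044s^2$, so $\ddot\ell+g(\ell)>F$. On the second piece, $g(\ell_1)>0.73>F$. On the third, the concavity of $g$ on $[0,\ell_1]$ gives
$$
\ddot\ell+g(\ell)\ge\frac12\sin\frac{T/2-t}{2}\ge\frac{T/2-t}{2\pi}\ge F .
$$
Odd reflection about $\pm T/2$ extends the resulting solution to an orbit of period $2T$ with $|y|\le20$. Setting $x=y$ turns it into an orbit of Hamiltonian~(\ref{H}) with $f=1$. This proves~(iii).

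\medskip
In summary, at 780~nm the intensity above which the plateau doubly ionizes every trajectory lies between $2.15\times10^{16}$ and $2.40\times10^{16}$~W\,cm$^{-2}$. Bound motion thus outlasts both the central orbit followed in Ref.~\cite{mcu09} and the static well. For comparison, $E_{\mu_*}$ at this wavelength corresponds to an intensity between $2.16\times10^{16}$ and $2.19\times10^{16}$~W\,cm$^{-2}$.

\section{Conclusion}

We have determined the low-frequency saturation intensity of the classical two-electron helium model:
$$
I^{(t)}=I_*\left[1+2\mu_*\left(\frac{3\omega}{4}\right)^{4/3}+o(\omega^{4/3})\right],
$$
where $I_*\approx2.09\times10^{16}$~W\,cm$^{-2}$ is the static value. The correction is positive because the well must stay open for a time of order $\omega^{-1/3}$ before every electron is forced out. It is unaffected by the repulsion between the electrons, by the dimension and by the choice of $r$.

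The result concerns exact saturation. We give no lower bound on $1-P$ below the threshold beyond its positivity, so a finite sample of trajectories may well saturate earlier, as in Ref.~\cite{mcu09}. Our criterion counts a trajectory once both electrons are out and does not exclude a later recapture. At 780~nm the bound $2.40\times10^{16}$~W\,cm$^{-2}$ applies to every initial ensemble, whereas survival from the ground state surface is proved only for sufficiently small $\omega$. We have not addressed the maximum of nonsequential double ionization, which depends on the statistics of recollisions.

\end{document}
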